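\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Leb}{\lambda}

\begin{document}
\title[Borel-Cantelli sequences: a short proof]{A short proof of the characterization of Borel-Cantelli sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boshernitzan and Chaika call a sequence $\{x_n\}$ in $[0,1)$ \emph{Borel-Cantelli} (BC) when almost every point lies in infinitely many of the balls $B(x_n,a_n)$, whichever non-increasing radii with divergent sum are used. They characterized these sequences by the local density of the $\frac1N$-neighborhood of the first $N$ points, and extended the characterization to Ahlfors regular spaces.

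We give a short proof of their theorem in both settings. A single greedy choice of disjoint balls replaces the block counting and the nested coverings of the original argument.
\end{abstract}

\maketitle

\section{Set up}

Let $\T=[0,1)=\mathbb R/\mathbb Z$, with its usual distance $d$ and Lebesgue measure $\Leb$. Balls $B(y,r)$ are open, so that $\Leb(B(y,r))=\min(2r,1)$. For $I\subset\N$ we write $I(N)$ for the number of elements of $I$ not exceeding $N$.

The terminology is that of M.~Boshernitzan and J.~Chaika \cite{BC}. A sequence ${\bf a}=\{a_n\}$ of positive numbers is \emph{standard} if it is non-increasing, tends to $0$, and has $\sum a_n=\infty$.

\begin{defn}
A sequence ${\bf x}=\{x_n\}$ in $\T$ is \emph{Borel-Cantelli (BC)} if, whenever $\bf a$ is standard, almost every point of $\T$ belongs to $B(x_n,a_n)$ for infinitely many $n$.
\end{defn}

The first example is due to J.~Kurzweil \cite{K}: the sequence $n\alpha$ mod $1$ is BC exactly when $\alpha$ is badly approximable. The general notion was introduced by J.~Lesca under the name \emph{eutaxic} and studied by B.~de Mathan \cite{dM} and M.~Reversat \cite{R}. A.~Durand \cite{D} gives an account of it, with a sufficient condition and a separate necessary condition in terms of dyadic cubes. Sufficient conditions also come from the theory of ubiquitous systems \cite{BDV}. For a single sequence of balls, V.~Beresnevich and S.~Velani \cite{BV} characterize full measure of the limsup set by quasi-independence of suitable subsequences.

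The main theorem of \cite{BC} is a condition on $\bf x$ alone that is both necessary and sufficient. It is expressed through the sets
\[
E_N=\bigcup_{n=1}^N B\big(x_n,\tfrac1N\big).
\]
The only earlier proof we know is the original one. It starts from a count of separated points in geometric blocks of indices, adapted from \cite{K}, which gives a lower bound for the measure of the limsup set in a ball. This bound drives an inductive construction of nested families of balls, with a Vitali covering at every stage. In Ahlfors regular spaces the balls must also be chosen to have small boundaries. None of these steps is needed below.

This note contains:
\begin{enumerate}
\item A short proof of the necessary and sufficient condition of \cite{BC}, at its full generality (Theorems \ref{circle} and \ref{general}).
\item An intermediate form of that condition: $\bf x$ is BC if and only if $\liminf_N\Leb(E_N\cap S)>0$ for every set $S$ of positive measure.
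\item A covering lemma for metric spaces (Lemma \ref{key}), on which the proof rests.
\end{enumerate}

Section 2 treats $\T$, and Section 3 applies the same lemmas to Ahlfors regular spaces. We quote only three textbook facts: the convergence half of the Borel-Cantelli lemma, weak sequential compactness of bounded sets in $L^2$, and the Lebesgue differentiation theorem. No result of \cite{BC} is assumed. Numbered references to that paper follow its arXiv version.

\section{The circle and Lebesgue measure}

\begin{defn}
For an infinite set $A\subset\N$ and $z\in\T$, put
\[
f_A(z)=\liminf_{r\to0^+}\ \limsup_{N\in A}\ \frac{\Leb(E_N\cap B(z,r))}{\Leb(B(z,r))}.
\]
\end{defn}

Clearly $0\le f_{A'}\le f_A$ for every infinite $A'\subset A$.

\begin{thm}\label{circle}
For a sequence $\bf x$ in $\T$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bf x$ is not BC.
\item[(b)] There is a set $S$ of positive measure with $\liminf\limits_{N\to\infty}\Leb(E_N\cap S)=0$.
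\item[(c)] For some infinite $A\subset\N$, the function $f_A$ vanishes on a set of positive measure.
\end{enumerate}
\end{thm}

The proof comes after Lemma \ref{weak}.

\begin{rem}
The function $f_A$ is measurable (Proposition \ref{borel}), so (c) says that $\Leb(f_A^{-1}(0))>0$. Thus the equivalence of (a) and (c) is \cite[Theorem 3]{BC}.
\end{rem}

The two checkable conditions \cite[Theorems 1 and 2]{BC} are immediate consequences.

\begin{cor}\label{check}
If for some $c>0$ every interval $J$ satisfies $\liminf_N\Leb(E_N\cap J)\ge c\,\Leb(J)$, then $\bf x$ is BC. If some interval $J$ of positive length satisfies $\liminf_N\Leb(E_N\cap J)=0$, then $\bf x$ is not BC.
\end{cor}

\begin{proof}
In the first case $f_A\ge c$ for every $A$, so (c) fails. In the second case (b) holds with $S=J$.
\end{proof}

We turn to the key lemma, which involves no measure.

\begin{lem}\label{key}
Let $\{x_n\}$ be a sequence in a metric space, let $r_1\ge r_2\ge\cdots>0$, and let $P\subset\N$. Suppose that the set $S$ is disjoint from $B(x_n,r_n)$ for every $n\in P$. Then there is $I\subset P$ such that
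\begin{enumerate}
\item[(i)] the balls $B(x_i,r_i/4)$, $i\in I$, are pairwise disjoint;
\item[(ii)] for every $N\in\N$ and every $\rho>0$,
\[
S\cap\bigcup_{n\in P,\ n\le N}B(x_n,\rho)\ \subset\ \bigcup_{i\in I,\ i\le N}B(x_i,2\rho).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Run through $P$ in increasing order, and put $n$ into $I$ unless $x_n\in B(x_i,r_i/2)$ for some $i<n$ already in $I$. If $i<j$ are both in $I$, then $d(x_i,x_j)\ge r_i/2\ge r_i/4+r_j/4$. This gives (i).

Now let $y\in S\cap B(x_n,\rho)$ with $n\in P$. There is $i\in I$ with $i\le n$ and $d(x_n,x_i)<r_i/2$ (take $i=n$ if $n\in I$). Since $y\in S$, we have $r_i\le d(y,x_i)$. Hence
\[
d(y,x_i)\le d(y,x_n)+d(x_n,x_i)<\rho+\tfrac12\,d(y,x_i),
\]
so $d(y,x_i)<2\rho$. This gives (ii).
\end{proof}

\begin{rem}
The selection rule is the classical one from the Vitali covering lemma. That lemma is a standard tool for limsup sets; see \cite{BDV,BV}. The point here is (ii). Because $S$ avoids the balls, the selected centers approximate the points of $S$ as well as all the centers do, up to a factor $2$. So one set $I$ serves at every scale $\rho$, however small $\rho$ is compared with the radii.
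\end{rem}

The next fact is well known.

\begin{lem}\label{thin}
If $\bf a$ is standard and $\sum_{i\in I}a_i<\infty$, then $\liminf_N I(N)/N=0$.
\end{lem}

\begin{proof}
Otherwise there is an integer $M$ with $I(Mj)\ge j$ for all large $j$. For such $j$ the $j$-th element of $I$ is at most $Mj$, so $\sum_j a_{Mj}<\infty$ by monotonicity. But $M\sum_{j\ge1}a_{Mj}\ge\sum_{n\ge M}a_n=\infty$.
\end{proof}

The last lemma identifies $f_A$, along a subsequence, as a weak limit.

\begin{lem}\label{weak}
Every infinite $A\subset\N$ has an infinite subset $A'$ such that
\[
\lim_{N\in A'}\Leb(E_N\cap S)=\int_S f_{A'}\,d\Leb
\]
for every set $S$ of finite measure.
\end{lem}

\begin{proof}
The indicator functions of the sets $E_N$ are bounded in $L^2$, so along some infinite $A'\subset A$ they converge weakly to a function $g$. Thus $\Leb(E_N\cap S)\to\int_S g\,d\Leb$ along $A'$ for every $S$ of finite measure. Taking $S=B(z,r)$, we see that $f_{A'}(z)$ is the lower limit, as $r\to0^+$, of the averages of $g$ over $B(z,r)$. By the Lebesgue differentiation theorem, $f_{A'}=g$ almost everywhere.
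\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
(a)$\Rightarrow$(b). There are a standard sequence $\bf a$ and an index $k$ such that
\[
S=\T\setminus\bigcup_{n\ge k}B(x_n,a_n)
\]
has positive measure. Increasing $k$, we may assume $a_k\le1$. Apply Lemma \ref{key} with $r_n=a_n$ and $P=\{n: n\ge k\}$. By (i), $\sum_{i\in I}a_i/2\le\Leb(\T)=1$. By (ii) with $\rho=1/N$, adding back the balls of index less than $k$,
\[
\Leb(E_N\cap S)\le\frac{2k+4I(N)}{N}.
\]
The right side has lower limit $0$ by Lemma \ref{thin}.

(b)$\Rightarrow$(a). We use the step sequence from the proof of \cite[Theorem 2]{BC}. Let $N_0=0$, and choose positive integers $N_j\ge2N_{j-1}$ with $\Leb(E_{N_j}\cap S)<2^{-j}$. Put $a_n=1/N_j$ for $N_{j-1}<n\le N_j$. Each block contributes at least $\frac12$ to $\sum a_n$, so $\bf a$ is standard. For $n$ in the $j$-th block we have $B(x_n,a_n)\subset E_{N_j}$. By the Borel-Cantelli lemma, almost every point of $S$ lies in only finitely many $E_{N_j}$, and hence in only finitely many $B(x_n,a_n)$.

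(b)$\Rightarrow$(c). Choose $A$ along which $\Leb(E_N\cap S)\to0$, and take $A'$ from Lemma \ref{weak}. Then $\int_S f_{A'}\,d\Leb=0$, so $f_{A'}=0$ almost everywhere on $S$.

(c)$\Rightarrow$(b). Let $f_A$ vanish on a set $S$ of positive measure, and take $A'$ from Lemma \ref{weak}. Then $f_{A'}$ also vanishes on $S$, so $\Leb(E_N\cap S)\to0$ along $A'$.
\end{proof}

\section{Generalizing to Ahlfors regular spaces}

Let $(X,d)$ be a metric space of diameter $D\in(0,\infty]$, and let $\mu$ be a Borel regular measure on $X$.

\begin{defn}
The space $(X,d,\mu)$ is \emph{Ahlfors regular of dimension $\omega>0$} if there is a constant $C$ such that
\[
C^{-1}\min(r,D)^\omega\le\mu(B(y,r))\le C\min(r,D)^\omega
\qquad\text{for all } y\in X,\ r>0.
\]
A sequence $\bf x$ in such a space is \emph{BC} if, whenever $\bf a$ is standard, $\mu$-almost every point belongs to $B(x_n,a_n^{1/\omega})$ for infinitely many $n$.
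\end{defn}

The truncation at $D$ is the usual convention that admits bounded spaces, such as $\T$ and the Cantor set. We allow $\mu(X)=\infty$. As in the proofs in \cite{BC}, full measure means that the complement is null. Completeness of $X$ is assumed there but is not needed here.

From now on $X$ is Ahlfors regular of dimension $\omega$, and
\[
E_N=\bigcup_{n=1}^N B\big(x_n,N^{-1/\omega}\big),\qquad
f_A(z)=\liminf_{r\to0^+}\ \limsup_{N\in A}\ \frac{\mu(E_N\cap B(z,r))}{\mu(B(z,r))}.
\]

\begin{thm}\label{general}
For a sequence $\bf x$ in $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bf x$ is not BC.
\item[(b)] There is a set $S$ of positive measure with $\liminf\limits_{N\to\infty}\mu(E_N\cap S)=0$.
\item[(c)] For some infinite $A\subset\N$, the function $f_A$ vanishes on a set of positive measure.
\end{enumerate}
\end{thm}

\begin{rem}
The equivalence of (a) and (c) is \cite[Theorem 6]{BC}. Corollary \ref{check} follows as before, with balls in place of intervals, and gives \cite[Theorems 4 and 5]{BC}.
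\end{rem}

An Ahlfors regular measure is doubling, so the following form of the Lebesgue differentiation theorem applies to it.

\begin{thm}[{\cite[Theorem 1.8]{H}}]\label{diff}
Let $\mu$ be a Borel regular measure on a metric space, with $0<\mu(B(y,2r))\le K\mu(B(y,r))<\infty$ for some constant $K$ and all $y$ and $r>0$. If $g\ge0$ is locally integrable, then
\[
\lim_{r\to0^+}\frac1{\mu(B(z,r))}\int_{B(z,r)}g\,d\mu=g(z)\qquad\text{for $\mu$-almost every }z.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{general}]
(a)$\Rightarrow$(b). Fix $o\in X$. There are a standard sequence $\bf a$, an index $k$ and a radius $R$ such that, with $r_n=a_n^{1/\omega}$, the set
\[
S=B(o,R)\setminus\bigcup_{n\ge k}B(x_n,r_n)
\]
has positive measure. Increasing $k$, we may assume $r_k\le\min(1,D)$. Apply Lemma \ref{key} with
\[
P=\{n\ge k: x_n\in B(o,R+1)\}.
\]
The disjoint balls $B(x_i,r_i/4)$, $i\in I$, lie in $B(o,R+2)$ and have measure at least $a_i/(4^\omega C)$. Hence $\sum_{i\in I}a_i<\infty$. If $n\ge k$ and $n\notin P$, then $B(x_n,N^{-1/\omega})$ misses $S$, since its radius is at most $1$. So (ii) with $\rho=N^{-1/\omega}$ gives
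\[
\mu(E_N\cap S)\le C\,\frac{k+2^\omega I(N)}{N},
\]
and the right side has lower limit $0$ by Lemma \ref{thin}.

(b)$\Rightarrow$(a). Choose $N_j\ge2N_{j-1}$ with $\mu(E_{N_j}\cap S)<2^{-j}$, and define the standard sequence $\bf a$ as in Section 2. Then $B(x_n,a_n^{1/\omega})\subset E_{N_j}$ for $N_{j-1}<n\le N_j$. By the Borel-Cantelli lemma, almost every point of $S$ lies in only finitely many of these balls.

(b)$\Leftrightarrow$(c). Since $\mu(E_N)\le C$, the indicator functions of the $E_N$ are bounded in $L^2(\mu)$, and any weak limit of them is non-negative and locally integrable. So Lemma \ref{weak} holds for $\mu$ with the same proof, using Theorem \ref{diff}. In either (b) or (c) we may intersect the given set with a large ball, and so assume that it is a set $S$ with $0<\mu(S)<\infty$. If $\mu(E_N\cap S)\to0$ along $A$, the lemma gives $f_{A'}=0$ almost everywhere on $S$. If $f_A=0$ on $S$, then $f_{A'}=0$ on $S$, and the lemma gives $\mu(E_N\cap S)\to0$ along $A'$.
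\end{proof}

The final statement was not used in the proofs of Theorems \ref{circle} and \ref{general}. It shows that (c) can always be written as $\mu(f_A^{-1}(0))>0$, and it answers \cite[Question 1]{BC}.

\begin{prop}\label{borel}
For every infinite $A\subset\N$, the function $f_A$ is Borel measurable.
\end{prop}

\begin{proof}
For a Borel set $E$ and $r>0$, the function $z\mapsto\mu(E\cap B(z,r))$ is lower semicontinuous, by Fatou's lemma and the openness of balls. Hence
\[
q_r(z)=\limsup_{N\in A}\frac{\mu(E_N\cap B(z,r))}{\mu(B(z,r))}
\]
is Borel in $z$. As $s$ increases to $r$ we have $\mu(B(z,r)\setminus B(z,s))\to0$, so the quotients at radius $s$ converge to those at radius $r$, uniformly in $N$. Thus $q_r(z)$ is left continuous in $r$, and
\[
f_A=\sup_{m\in\N}\ \inf_{r\in\mathbb Q,\ 0<r<1/m}q_r
\]
is Borel.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDV} V.~Beresnevich, D.~Dickinson and S.~Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~846.

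\bibitem{BV} V.~Beresnevich and S.~Velani, \emph{The divergence Borel--Cantelli Lemma revisited}, J. Math. Anal. Appl. \textbf{519} (2023), 126750.

\bibitem{BC} M.~Boshernitzan and J.~Chaika, \emph{Borel-Cantelli sequences}, J. Anal. Math. \textbf{117} (2012), 321--345; arXiv:0910.5412.

\bibitem{D} A.~Durand, \emph{Describability via ubiquity and eutaxy in Diophantine approximation}, arXiv:1504.04984.

\bibitem{H} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, New York, 2001.

\bibitem{K} J.~Kurzweil, \emph{On the metric theory of inhomogeneous diophantine approximations}, Studia Math. \textbf{15} (1955), 84--112.

\bibitem{dM} B.~de Mathan, \emph{Sur les suites eutaxiques}, S\'eminaire de Th\'eorie des Nombres de Bordeaux (1970--1971), 10 pp.

\bibitem{R} M.~Reversat, \emph{Approximations diophantiennes et eutaxie}, Acta Arith. \textbf{31} (1976), 125--142.

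\end{thebibliography}

\end{document}
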